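\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1} }}{\hfill$\Box$\bigskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title{The number of copies of a large graph in graphs of given order and size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be an $r$-colorable $d$-degenerate graph on $f$ vertices, where $d\geq2$. We prove that a graph with $n$ vertices and at least $\left(1-\frac{1}{r-1}+\varepsilon\right)n^{2}/2$ edges contains at least $((c\varepsilon)^{4d}n)^{f}$ labeled copies of $F$, provided $f\leq(c\varepsilon)^{5d}n$; here $c>0$ depends only on $r$. Thus the Erd\H{o}s--Stone--Simonovits theorem and its counting version hold for degenerate graphs of linear order, with no bound on their degrees, and with exponents that are best possible up to a factor depending on $r$. If $F$ is $r$-chromatic with a critical edge and $f\leq c^{d}n$, we find its Tur\'{a}n number exactly.

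These results follow from a general inequality, valid also for hypergraphs, which bounds the number of copies of $F$ by the density of a single blow-up.\bigskip

\textbf{AMS classification: }05C35, 05C65, 05D40

\textbf{Keywords: }\textit{number of subgraphs; Erd\H{o}s--Stone theorem; degenerate graph; blow-up; Tur\'{a}n graph.}
\end{abstract}

\section*{Introduction}

For undefined terms we refer to \cite{Bol98}. We write $T_{s}(n)$ for the $s$-partite Tur\'{a}n graph and $t_{s}(n)$ for its size. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors; the least such $d$ is its \emph{degeneracy}.

Which graphs must appear in a graph with $n$ vertices and $m$ edges, and how many times? For cliques the asymptotic answer is known: it is due to Razborov \cite{Raz08} for triangles, to Nikiforov \cite{Nik11} for $4$-cliques, and to Reiher \cite{Rei16} in general. For any other fixed graph $F$ of chromatic number $r$, Erd\H{o}s and Simonovits \cite{ErSi83} showed that $F$ has positive density once the edge density exceeds $1-1/(r-1)$ by a constant.

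Much less is known when $F$ may grow with $n$. The two main results lie at opposite ends of the problem. Chv\'{a}tal and Szemer\'{e}di \cite{ChSz81} treated complete multipartite graphs, which are dense and of logarithmic order. Lee \cite{Lee17}, in his proof of the Burr--Erd\H{o}s conjecture, treated bipartite degenerate graphs, which are sparse and of linear order.

Here we prove one theorem that covers all graphs $F$. It shows that, for fixed $r$ and a fixed edge density in $\left(1-\frac{1}{r-1},1\right)$, the answer is governed by the order $f$ and the degeneracy $d$ of $F$. The graph $F$ is forced when $n\geq2^{Cd}f$, and then it appears at least $(2^{-Cd}n)^{f}$ times. Conversely, no graph $F$ is forced unless $n\geq\max\{f,2^{\Omega(d)}\}$.

Our method is to choose a random blow-up in the host graph and use it to guide a random greedy embedding of $F$. The analysis needs only H\"{o}lder's inequality and two supermartingales. It applies without change to uniform hypergraphs, so we present it in that setting.

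Unlike the theorems on cliques, our counting bounds are not asymptotic formulas: they are sharp only up to a constant factor in the exponent, in the sense explained in Section \ref{upper}.

\section{Main results}

Let $\ell\geq2$. An \emph{$\ell$-graph} is an $\ell$-uniform hypergraph, and two of its vertices are \emph{neighbors} if some edge contains both. With this convention the definition of $d$-degenerate extends to $\ell$-graphs; it is the skeletal degeneracy of \cite{FSSTZ}. A \emph{homomorphism} is a vertex map taking edges onto edges, and an \emph{embedding} is an injective homomorphism.

Let $H$ be an $\ell$-graph with vertex set $[h]=\{1,\ldots,h\}$, where $h\geq2$. The \emph{blow-up} $H[s]$ is obtained by replacing each vertex by a class of $s$ vertices and each edge by the corresponding complete $\ell$-partite $\ell$-graph. Given an $\ell$-graph $G$ of order $n$ and sets $W_{1},\ldots,W_{h}\subseteq V(G)$, define an \emph{$s$-frame} to be a homomorphism $H[s]\rightarrow G$ sending the $i$th class into $W_{i}$ for every $i$. Set
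\[
Z_{s}=n^{-hs}\cdot(\text{the number of }s\text{-frames}).
\]
If no sets $W_{i}$ are specified, they are all equal to $V(G)$.

Our basic result says that a single number of this kind controls all $d$-degenerate $\ell$-graphs homomorphic to $H$.

\begin{theorem}
\label{mainTh}Let $d\geq2$, let $F$ be a $d$-degenerate $\ell$-graph of order $f$, and let $\sigma:F\rightarrow H$ be a homomorphism. Suppose that $\theta>0$ satisfies
\begin{equation}
Z_{2d}\geq\left(2h^{2}\,2^{d^{\ell-2}}\theta\right)^{d}\quad\text{and}\quad f\leq2^{-100d}\theta^{5/4}n.\label{hyp}
\end{equation}
Then there are at least $(\theta n/32)^{f}$ embeddings $\varphi:F\rightarrow G$ such that $\varphi(v)\in W_{\sigma(v)}$ for all $v$.
\end{theorem}

For graphs the first condition in (\ref{hyp}) reads $Z_{2d}\geq(4h^{2}\theta)^{d}$.

\subsection{The number of copies of a graph}

Let $k_{F}(n,m)$ be the minimum number of embeddings of a graph $F$ into a graph with $n$ vertices and $m$ edges. Let $\ex(n,F)$ be the largest $m$ with $k_{F}(n,m)=0$.

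\begin{theorem}
\label{thES}For every $r\geq2$ there exists $c>0$ with the following property. Let $d\geq2$, $\varepsilon>0$, and let $F$ be an $r$-colorable $d$-degenerate graph of order $f$. If
\[
m\geq\left(1-\frac{1}{r-1}+\varepsilon\right)\frac{n^{2}}{2}\quad\text{and}\quad f\leq(c\varepsilon)^{5d}n,
\]
then
\[
k_{F}(n,m)\geq\left((c\varepsilon)^{4d}n\right)^{f}.
\]
\end{theorem}

All of $d$, $f$, and $\varepsilon$ may depend on $n$, and the proof gives $c=2^{-O(r^{7})}$. Solving for $\varepsilon$, we obtain a form of the Erd\H{o}s--Stone--Simonovits theorem that is uniform in $F$ and $n$.

\begin{corollary}
\label{corES}For every $r\geq2$ there exists $C$ such that, for all $n$, all $d\geq2$, and all $r$-colorable $d$-degenerate graphs $F$ of order $f$,
\[
\ex(n,F)<\left(1-\frac{1}{r-1}+C\left(\frac{f}{n}\right)^{1/(5d)}\right)\frac{n^{2}}{2}.
\]
\end{corollary}

Call an edge of $F$ \emph{critical} if deleting it lowers the chromatic number. When $F$ has such an edge, the error term disappears, and we get a Rademacher-type theorem.

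\begin{theorem}
\label{thcrit}For every $r\geq3$ there exists $c>0$ with the following property. Let $F$ be an $r$-chromatic $d$-degenerate graph of order $f\leq c^{d}n$ having a critical edge. Then
\[
k_{F}\left(n,t_{r-1}(n)+q\right)\geq q\left(c^{d}n\right)^{f-2}
\]
for $1\leq q\leq\binom{n}{2}-t_{r-1}(n)$. In particular, $\ex(n,F)=t_{r-1}(n)$.
\end{theorem}

The exponents in these results have the right order, as we show in Section \ref{upper}. For example, fix $r$ and an edge density in $\left(1-\frac{1}{r-1},1\right)$. Then, for all regular $r$-colorable graphs $F$ in the range of Theorem \ref{thES},
\begin{equation}
k_{F}(n,m)=n^{f}\,2^{-\Theta(e(F))}.\label{regular}
\end{equation}

Finally, the edge condition may be replaced by a count of subgraphs, and then hypergraphs are allowed too.

\begin{theorem}
\label{thhyp}For every $\ell$-graph $H$ of order $h\geq2$ and every $\gamma>0$ there exists $c>0$ with the following property. Let $G$ be an $\ell$-graph of order $n$ admitting at least $\gamma n^{h}$ homomorphisms from $H$. If $d\geq2$ and $F$ is a $d$-degenerate $\ell$-graph of order $f\leq c^{d^{\ell-1}}n$ homomorphic to $H$, then $F$ has at least $\big(c^{d^{\ell-1}}n\big)^{f}$ embeddings into $G$.
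\end{theorem}

\subsubsection*{Known previous results}

For $F=K_{r}[s]$, Corollary \ref{corES} finds $F$ with $s$ of order $\log n/\log(1/\varepsilon)$. This is the bound of Chv\'{a}tal and Szemer\'{e}di \cite{ChSz81}, whose constant, unlike ours, is independent of $r$. For fixed bipartite $F$, Alon, Krivelevich, and Sudakov \cite{AKS03} obtained the slightly better exponent $1/(4d)$. For bipartite $F$ of linear order, the existence statement is essentially Lee's density theorem \cite{Lee17}. When $F$ has bounded maximum degree, the regularity method \cite{KoSi96} gives embeddings of linear order for every $r$, but with tower-type constants. Lee \cite{Lee15} extended that approach to degenerate graphs of small bandwidth.

For fixed $F$ with a critical edge, $\ex(n,F)$ was found by Simonovits \cite{Sim68}, and a sharp count for small $q$ by Mubayi \cite{Mub10}. Sharp densities of non-bipartite graphs other than cliques are known only in special cases; see \cite{BDLP20} and \cite{IKY26} for odd cycles.

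For $F=H[s]$, the existence statement of Theorem \ref{thhyp} is due to Nikiforov \cite{Nik08a,Nik08b} for graphs and to Mubayi \cite{Mub26} for hypergraphs, and we use their theorems in its proof. For the constant in Nikiforov's theorem, see \cite{GHW25} and \cite{FWZ26}. By Ramsey's theorem, Theorem \ref{thhyp} implies that degenerate graphs and hypergraphs have linear Ramsey numbers. This was proved by Lee \cite{Lee17} and by Fox, Sankar, Simkin, Tidor, and Zhou \cite{FSSTZ}; our theorem is a density version of theirs.

The choice of the frame below is a form of dependent random choice \cite{FoSu11}. The idea of propagating moments of inverse neighborhood sizes along a random greedy embedding is Lee's \cite{Lee17}. We depart from his proof in two ways. We choose all classes of the frame at once, which lets any lower bound on $Z_{2d}$ serve as input. We also control collisions by a supermartingale, which removes the need to partition $F$ and $G$ into layers. Lemma \ref{leblow} adapts Nikiforov's argument in \cite{Nik08a}, and Lemma \ref{leheavy} is a variant of the theorems on joints in \cite{Erd69} and \cite{BoNi08}.

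\section{Proof of Theorem \ref{mainTh}}

We begin with an elementary lemma on sequential random choices.

\begin{lemma}
\label{le1}Let $V$ be a set of size $n$. Suppose that $X_{1},\ldots,X_{N}$ are revealed in turn, and that each is either an element of $V$ or undefined. For each $a$, let $w_{a}>0$ be determined by the history before step $a$, and suppose that, given this history, $X_{a}=z$ with probability at most $w_{a}/n$ for every $z\in V$. Then, for every $I\subseteq[N]$ and $g:V^{I}\rightarrow[0,\infty)$,
\[
\E\left[g\left((X_{a})_{a\in I}\right)\prod_{a\in I}w_{a}^{-1}\right]\leq n^{-|I|}\sum_{\mathbf{z}\in V^{I}}g(\mathbf{z}),
\]
where $g$ is taken to be $0$ if one of its arguments is undefined.
\end{lemma}

\begin{proof}
Fix $\mathbf{z}\in V^{I}$. The products
\[
\prod_{a\in I,\ a\leq b}\frac{n\,\mathbf{1}[X_{a}=z_{a}]}{w_{a}}\qquad(b=0,\ldots,N)
\]
form a supermartingale starting at $1$, so the last of them has expectation at most $1$. Multiplying by $n^{-|I|}g(\mathbf{z})$ and summing over $\mathbf{z}$ completes the proof of Lemma \ref{le1}.
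\end{proof}

The proof of the theorem has three steps:

- we find a frame for which small candidate sets are rare (Claim \ref{cl2});

- we show that they remain rare during a random greedy embedding (Claim \ref{cl3});

- we show that the embedding usually does not run out of vertices (Claim \ref{cl4}).\bigskip

Set $V=V(G)$ and $Z=Z_{2d}$, and write \emph{frame} for $2d$-frame. Thus a frame is a sequence $S=(S_{1},\ldots,S_{h})$, where $S_{i}$ is a $2d$-tuple of vertices of $W_{i}$. Since $Z\leq1$, we have $\theta<1$. The second condition in (\ref{hyp}) then gives
\begin{equation}
n\geq2^{100d},\qquad\theta n\geq128f,\qquad\theta n\geq n^{1/5}.\label{sizes}
\end{equation}

\subsection*{The choice of a frame}

Order $V(F)$ so that the set $P(v)$ of earlier neighbors of each vertex $v$ has at most $d$ elements. Call a set $e\subseteq V(F)$ a \emph{face} if it is contained in an edge or has at most one element. Note that $\sigma$ is injective on every face, and that a face with last vertex $v$ lies in $P(v)\cup\{v\}$.

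Let $S$ be a frame and let $\psi$ be a map into $V$ whose domain contains a face $e$. We say that $\psi$ is \emph{good on $e$} if
\[
\psi(e)\cup\{z_{a}:a\in E\setminus\sigma(e)\}\text{ is an edge of }G
\]
for every edge $E\supseteq\sigma(e)$ of $H$ and every choice of entries $z_{a}$ of $S_{a}$, $a\in E\setminus\sigma(e)$. Every map is good on the empty face, because $S$ is a frame. If $e$ is an edge of $F$, then $\psi$ is good on $e$ exactly when $\psi(e)$ is an edge of $G$.

Now let $v\in V(F)$, $i=\sigma(v)$, and $\psi:P(v)\rightarrow V$. Call $\psi$ \emph{valid} if it is good on $e\setminus\{v\}$ for every face $e$ with last vertex $v$. The \emph{candidate set} $C(v,\psi)$ consists of all $z\in W_{i}$ such that $\psi$, extended by $v\mapsto z$, is good on every face with last vertex $v$.

For graphs these definitions are simple. The set $C(v,\psi)$ consists of the vertices of $W_{i}$ joined to $\psi(P(v))$ and to all $S_{a}$ with $ai\in E(H)$.

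\begin{claim}
\label{cl1}The set $C(v,\psi)$ does not depend on $S_{i}$. If $\psi$ is valid, then $C(v,\psi)$ contains every entry of $S_{i}$.
\end{claim}

\begin{proof}
Let $e$ be a face with last vertex $v$. Since $i\in\sigma(e)$, goodness on $e$ does not involve $S_{i}$. If $z$ is an entry of $S_{i}$, then each condition for the extension $v\mapsto z$ to be good on $e$ is one of the conditions for $\psi$ to be good on $e\setminus\{v\}$, namely one with $z_{i}=z$. This proves Claim \ref{cl1}.
\end{proof}

In particular, valid maps have nonempty candidate sets, so we may define
\[
B_{v}(S)=n^{-|P(v)|}\sum_{\psi\text{ valid}}\left(\frac{n}{|C(v,\psi)|}\right)^{2d}.
\]

\begin{claim}
\label{cl2}There is a frame $S$ such that $B_{v}(S)\leq(2\theta)^{-d}$ for all $v\in V(F)$.
\end{claim}

\begin{proof}
Fix $v$ and set $i=\sigma(v)$. Fix also $\psi$ and all $S_{a}$ with $a\neq i$. By Claim \ref{cl1}, this determines $C(v,\psi)$, and at most $|C(v,\psi)|^{2d}$ choices of $S_{i}$ make $S$ a frame and $\psi$ valid. Hence
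\[
\sum_{S}B_{v}(S)\leq n^{2d(h-1)}n^{2d}=n^{2dh}.
\]
There are $Zn^{2dh}$ frames, so the average of $B_{v}(S)$ over all frames is at most $1/Z$.

The function $B_{v}$ depends only on the following data: the number $j=|P(v)|$; the values of $\sigma$ on $v$ and on the $j$ vertices of $P(v)$; and the family of the sets $e\setminus\{v\}$, where $e$ is a face with last vertex $v$, viewed as subsets of $[j]$. The set $[j]$ has at most $d^{\ell-1}$ nonempty subsets with fewer than $\ell$ elements. So the number of distinct functions $B_{v}$ is at most
\[
2^{d^{\ell-1}}\sum_{j=0}^{d}h^{j+1}\leq2^{d^{\ell-1}}h^{d+2}\leq2^{d^{\ell-1}}h^{2d}.
\]
For some frame their sum is at most $2^{d^{\ell-1}}h^{2d}/Z$. By (\ref{hyp}) this is at most $(2\theta)^{-d}$, completing the proof of Claim \ref{cl2}.
\end{proof}

Hereafter $S$ is a fixed frame given by Claim \ref{cl2}.

\subsection*{The random embedding}

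We define $\varphi$ on the vertices of $F$ in order. When $v$ is reached, set
\[
C_{v}=C\left(v,\varphi|_{P(v)}\right)\quad\text{and}\quad y_{v}=n/|C_{v}|.
\]
If more than half of the vertices of $C_{v}$ have already been used, the process \emph{fails} and stops. Otherwise we choose $\varphi(v)$ uniformly among the unused vertices of $C_{v}$. If $v$ is never reached, set $y_{v}=0$.

By induction, $\varphi$ is good on every face on which it is defined. So $\varphi|_{P(v)}$ is valid when $v$ is reached, and $y_{v}$ is finite. If the process does not fail, then $\varphi$ is an embedding of the required kind. Moreover, given the history before a reached vertex $v$,
\begin{equation}
\PP\left(\varphi(v)=z\right)\leq2y_{v}/n\quad\text{for all }z\in V.\label{spread}
\end{equation}

\begin{claim}
\label{cl3}For every $v\in V(F)$ we have $\E\,y_{v}^{d}\leq\theta^{-d}$.
\end{claim}

\begin{proof}
We use induction along the order. Let $R$ be the event that $v$ is reached, and set $Y=\prod_{u\in P(v)}2y_{u}$; note that $Y>0$ on $R$. Apply Lemma \ref{le1} with $I=P(v)$, with $w_{u}=2y_{u}$ for reached $u$ and $w_{u}=1$ otherwise, and with
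\[
g(\psi)=\left(n/|C(v,\psi)|\right)^{2d}\text{ for valid }\psi,\qquad g(\psi)=0\text{ otherwise.}
\]
In view of (\ref{spread}) and Claim \ref{cl2}, we obtain
\[
\E\left[\mathbf{1}_{R}\,y_{v}^{2d}/Y\right]\leq B_{v}(S)\leq(2\theta)^{-d}.
\]
Since $|P(v)|\leq d$ and $\theta<1$, H\"{o}lder's inequality and the induction hypothesis give
\[
\E\,Y\leq\prod_{u\in P(v)}2\left(\E\,y_{u}^{d}\right)^{1/d}\leq(2/\theta)^{d}.
\]
This includes the case $P(v)=\varnothing$, which starts the induction. Now the Cauchy--Schwarz inequality yields
\[
\left(\E\,y_{v}^{d}\right)^{2}\leq\E\left[\mathbf{1}_{R}\,y_{v}^{2d}/Y\right]\cdot\E\,Y\leq\theta^{-2d},
\]
completing the proof of Claim \ref{cl3}.
\end{proof}

\begin{claim}
\label{cl4}With probability at least $1/2$, the process does not fail and
\begin{equation}
\sum_{v}y_{v}\leq8f/\theta.\label{sumy}
\end{equation}
\end{claim}

\begin{proof}
Claim \ref{cl3} implies that $\E\,y_{v}\leq1/\theta$, so (\ref{sumy}) is violated with probability at most $1/8$. It also implies that, with probability at least $7/8$, all $v$ satisfy $y_{v}\leq(8f)^{1/d}/\theta$. In that case, by $d\geq2$ and (\ref{sizes}),
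\begin{equation}
|C_{v}|\geq\frac{\theta n}{\sqrt{8f}}\geq4\sqrt{\theta n}\geq4n^{1/10}\quad\text{for every reached }v.\label{large}
\end{equation}

Fix a set $X\subseteq V$. Let $p_{v}$ be the probability that $\varphi(v)$ is defined and lies in $X$, given the history before $v$. By (\ref{spread}) we have $p_{v}\leq2y_{v}|X|/n$. Hence (\ref{sumy}) and (\ref{sizes}) imply that
\[
\sum_{v}p_{v}\leq\frac{16f}{\theta n}|X|\leq\frac{|X|}{8}.
\]
Let $U$ be the total number of vertices of $X$ used by the process. Since $1+p\leq e^{p}$, the partial products of $\prod_{v}2^{\mathbf{1}[\varphi(v)\in X]}e^{-p_{v}}$ form a supermartingale, and so
\[
\E\left[2^{U}e^{-\sum_{v}p_{v}}\right]\leq1.
\]
By Markov's inequality, the probability that $U>|X|/2$ and (\ref{sumy}) holds is at most
\[
2^{-|X|/2}e^{|X|/8}\leq e^{-|X|/5}.
\]

Apply this to every set $X=C(v,\psi)$ of size at least $4n^{1/10}$; there are at most $fn^{d}$ such sets. Since $n\geq2^{100d}$, we have $n^{1/20}\geq\ln n$ and $n^{1/20}\geq2(d+1)$. Thus the probability that the process fails while (\ref{sumy}) and (\ref{large}) hold is at most
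\[
fn^{d}e^{-4n^{1/10}/5}\leq f/n\leq1/8.
\]
The three exceptional probabilities sum to less than $1/2$, completing the proof of Claim \ref{cl4}.
\end{proof}

Consider an outcome $\varphi$ as in Claim \ref{cl4}. By (\ref{spread}), (\ref{sumy}), and the AM--GM inequality, its probability is at most
\[
\prod_{v}\frac{2y_{v}}{n}\leq\left(\frac{16}{\theta n}\right)^{f}.
\]
Hence there are at least $\frac{1}{2}(\theta n/16)^{f}\geq(\theta n/32)^{f}$ such outcomes, completing the proof of Theorem \ref{mainTh}.\hfill$\Box$

\section{Proofs of Theorems \ref{thES}, \ref{thcrit}, and \ref{thhyp}}

It remains to estimate $Z_{2d}$. For Theorem \ref{thES} we need a bound with the right dependence on $\varepsilon$ for all $d$ and $\varepsilon$ simultaneously. We get it by confining the loss in $\varepsilon$ to one pair of classes of the blow-up.

\subsection{The number of frames}

In the next lemma $H=K_{r}$.

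\begin{lemma}
\label{leblow}Let $r\geq2$, $s\geq1$, and $0<\beta\leq1$. Let $G$ be a graph of order $n$, and let $\Omega\subseteq W_{1}\times\cdots\times W_{r}$ be a set of $\rho n^{r}>0$ tuples, each forming an $r$-clique. Suppose that, for every $j\geq3$, deleting the $j$th entry from the members of $\Omega$ gives at most $\rho n^{r-1}/\beta$ distinct tuples. Then
\[
Z_{s}\geq\left(2^{-800r^{4}/\beta}\rho\right)^{s^{2}}.
\]
\end{lemma}

\begin{proof}
Set $N=\lceil256r^{2}s/\beta\rceil$ and $L=2^{r^{2}N}$. A \emph{box} is a nonempty product $A_{1}\times\cdots\times A_{r}$, and the sets $A_{i}$ are its \emph{sides}.

We construct random partitions $\mathcal{P}_{r},\ldots,\mathcal{P}_{2}$ of $W_{1}\times\cdots\times W_{r}$ into boxes, starting with the trivial partition $\mathcal{P}_{r}$. Given $\mathcal{P}_{j}$ with $j\geq3$, treat each of its boxes as follows. Draw a \emph{sample} of $N$ independent uniform vertices from the side $A_{j}$. Then split each side $A_{i}$ with $i<j$ according to the \emph{patterns} of its vertices, that is, their adjacency vectors in $\{0,1\}^{N}$ to the sample. The resulting boxes form $\mathcal{P}_{j-1}$. Note that $\mathcal{P}_{2}$ has at most $L$ boxes.

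Choose $\mathbf{x}\in\Omega$ uniformly and independently of the samples, and let $B$ be its box in $\mathcal{P}_{2}$. We shall show that, with probability at least $1/2$, both of the following hold:

(a) for each $j\geq3$, at least $s$ entries of the sample drawn for the box of $\mathbf{x}$ in $\mathcal{P}_{j}$ are joined to all of $x_{1},\ldots,x_{j-1}$;

(b) $|\Omega\cap B|\geq|\Omega|/(8L)$ and $|\Omega\cap B|\geq\rho|B|/8$.

Summing over the boxes of $\mathcal{P}_{2}$, we see that each inequality in (b) fails with probability at most $1/8$.

For (a), fix $j\geq3$ and condition on $\mathcal{P}_{j}$. Let $\lambda(\mathbf{x})$ be the proportion of vertices $z$ in the $j$th side of the box of $\mathbf{x}$ such that replacing $x_{j}$ by $z$ gives a member of $\Omega$. For a box $B'\in\mathcal{P}_{j}$, the sum of $1/\lambda$ over $\Omega\cap B'$ equals the number of tuples in $B'$ that agree with some member of $\Omega\cap B'$ outside the $j$th entry. Summing over $B'$ and using the hypothesis, we get
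\[
\sum_{\mathbf{x}\in\Omega}\frac{1}{\lambda(\mathbf{x})}\leq n\cdot\frac{\rho n^{r-1}}{\beta}=\frac{|\Omega|}{\beta}.
\]
Hence $\lambda(\mathbf{x})<\beta/(8r)$ with probability at most $1/(8r)$. Otherwise, the number of sample entries joined to $x_{1},\ldots,x_{j-1}$ is binomial with mean $\mu\geq32rs$. By Chebyshev's inequality it is less than $s$ with probability at most $4/\mu\leq1/(8r)$. Thus (a) fails with probability at most $1/4$, as needed.

When (a) and (b) hold, make a \emph{record} consisting of the patterns of $x_{1},\ldots,x_{j-1}$ and the positions of $s$ sample entries as in (a), for each $j\geq3$. There are at most $2^{rN}L\leq L^{2}/2$ possible records. So some fixed record occurs, together with (a) and (b), with probability at least $L^{-2}$.

Now run the construction only along the branch prescribed by this record. That is, for $j=r,\ldots,3$ draw the sample from the current side $A_{j}$ and pass to the sides with the recorded patterns, stopping if one of them is empty. With probability at least $L^{-2}$ we arrive at a box $B=A_{1}\times\cdots\times A_{r}$ satisfying (b). For $j\geq3$, let $S_{j}$ consist of the $s$ entries of the $j$th sample in the recorded positions. The $j$th side does not change after this sample is drawn, so $S_{j}$ lies in $A_{j}$. By the recorded patterns, $S_{j}$ is completely joined to $A_{1},\ldots,A_{j-1}$.

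Finally, draw $s$-tuples $S_{1}$ and $S_{2}$ uniformly from $A_{1}$ and $A_{2}$. The proportion of joined pairs in $A_{1}\times A_{2}$ is at least $\delta=|\Omega\cap B|/|B|$. By two applications of Jensen's inequality, $S_{1}$ is completely joined to $S_{2}$ with probability at least $\delta^{s^{2}}$. In that case $(S_{1},\ldots,S_{r})$ is an $s$-frame.

Apply Lemma \ref{le1} to all the vertices drawn, with $g$ the indicator of $s$-frames and with weight $n/|A_{j}|$ for a vertex drawn from $A_{j}$. It shows that $Z_{s}$ is at least the expectation of $g(S_{1},\ldots,S_{r})\,(|B|/n^{r})^{s}$. When (b) holds,
\[
\left(\frac{|B|}{n^{r}}\right)^{s}\delta^{s^{2}}=\left(\frac{|\Omega\cap B|}{n^{r}}\right)^{s}\delta^{s^{2}-s}\geq\left(\frac{\rho}{8L}\right)^{s}\left(\frac{\rho}{8}\right)^{s^{2}-s}.
\]
Therefore $Z_{s}\geq(\rho/8)^{s^{2}}L^{-(s+2)}$. Since $3s^{2}+(s+2)r^{2}N\leq800r^{4}s^{2}/\beta$, the proof of Lemma \ref{leblow} is complete.
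\end{proof}

\subsection{Heavy edges}

Fix $r\geq3$. In a graph of order $n'$, call an edge $xy$ \emph{heavy} if $x$, $y$, and any $r-3$ or fewer further vertices have at least $r^{-3}n'$ common neighbors.

\begin{lemma}
\label{leheavy}Let $n\geq4r^{6}$ and $q\geq1$. Every graph with $n$ vertices and $t_{r-1}(n)+q$ edges has a subgraph $G'$ of order $n'\geq n/(2r^{2})$ such that

(i) any $r-2$ vertices of $G'$ have at least $2r^{-3}n'$ common neighbors in $G'$;

(ii) $G'$ has at least $q$ heavy edges.
\end{lemma}

\begin{proof}
Set $k=r-1$ and $\eta=r^{-4}$. As long as the current graph, of order $j$ say, has a vertex of degree less than $(1-1/k-\eta)j$, delete such a vertex. Since
\[
t_{k}(j)-t_{k}(j-1)=j-\lceil j/k\rceil\geq(1-1/k)j-1,
\]
each deletion raises the excess of the size over the Tur\'{a}n number by at least $\eta j-1$.

Let $G'$ be the final graph and $n'$ its order. Its excess is at most $n'^{2}/2$ and at least $\eta(n^{2}-n'^{2})/2-n$. Hence $(1+\eta)n'^{2}\geq\eta n^{2}-2n\geq\eta n^{2}/2$, and so $n'\geq n/(2r^{2})$. In particular $\eta j\geq1$ at every deletion, and $G'$ has at least $t_{k}(n')+q$ edges.

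Each vertex of $G'$ has at most $(1/k+\eta)n'$ non-neighbors, counting itself. Thus any $k-1$ vertices have at least $(1/k-k\eta)n'\geq2r^{-3}n'$ common neighbors, proving (i).

To prove (ii), let $K$ be an $r$-clique of $G'$, and let $a(w)$ be the number of neighbors of a vertex $w$ in $K$. Every integer $a$ satisfies $\binom{a}{2}\geq(k-1)a-\binom{k}{2}$, so
\[
\sum_{w}\binom{a(w)}{2}\geq\left((k-1)(k+1)\left(1-\frac{1}{k}-\eta\right)-\binom{k}{2}\right)n'.
\]
Dividing by $\binom{k+1}{2}$, we find an edge $xy$ of $K$ whose ends have at least
\[
\left(1-\frac{2}{k}+\frac{2}{k^{2}(k+1)}-2\eta\right)n'
\]
common neighbors. Adding at most $k-2$ further vertices leaves at least
\[
\left(\frac{2}{k^{2}(k+1)}-k\eta\right)n'\geq r^{-3}n'
\]
common neighbors, so $xy$ is heavy. Thus deleting all heavy edges of $G'$ leaves no $r$-clique. Tur\'{a}n's theorem now gives (ii), completing the proof of Lemma \ref{leheavy}.
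\end{proof}

\subsection{Proof of Theorem \ref{thES}}

Set
\[
a=2^{-800r^{7}}r^{-3r}\quad\text{and}\quad c=\frac{a}{2^{22}r^{2}}.
\]
Let $G$ have $n$ vertices and $m$ edges. Note that $\varepsilon\leq1$, and so $n\geq c^{-10}\geq4r^{6}$.

Suppose first that $r\geq3$. Then $q=m-t_{r-1}(n)\geq\varepsilon n^{2}/2$. Let $G'$ be given by Lemma \ref{leheavy}, and let $\Omega$ be the set of tuples $(x_{1},\ldots,x_{r})$ that form an $r$-clique in $G'$ with $x_{1}x_{2}$ heavy. Choosing $x_{3},\ldots,x_{r}$ in turn, we see that
\[
\rho=\frac{|\Omega|}{n'^{r}}\geq\frac{2q}{n'^{2}}\,r^{-3(r-2)}\geq\varepsilon r^{-3r}.
\]
For $j\geq3$, the $j$th entry of any member of $\Omega$ can be chosen in at least $r^{-3}n'$ ways while the other entries stay fixed. So Lemma \ref{leblow} applies to $G'$ with $\beta=r^{-3}$.

If $r=2$, take $G'=G$ and let $\Omega$ be the set of ordered edges. Then $\rho\geq\varepsilon$, and Lemma \ref{leblow} applies with the same $\beta$.

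In both cases we get $Z_{2d}\geq(a\varepsilon)^{4d^{2}}$ in $G'$. Hence the first condition in (\ref{hyp}) holds with $H=K_{r}$ and
\[
\theta=\frac{(a\varepsilon)^{4d}}{4r^{2}}.
\]
The second condition holds too, since
\[
f\leq(c\varepsilon)^{5d}n=\frac{2^{-100d}(a\varepsilon)^{5d}}{(4r^{2})^{5d}}\,n\leq2^{-100d}\theta^{5/4}n'.
\]
By Theorem \ref{mainTh}, the number of embeddings of $F$ is at least
\[
(\theta n'/32)^{f}\geq\left((c\varepsilon)^{4d}n\right)^{f},
\]
completing the proof of Theorem \ref{thES}.\hfill$\Box$

\subsection{Proof of Theorem \ref{thcrit}}

Note that $d\geq2$, since $F$ is not bipartite. Let $uv$ be a critical edge, and color $F-uv$ properly with the colors $1,\ldots,r-1$. The vertices $u$ and $v$ must get the same color, say $1$. Let $F'$ be obtained from $F$ by deleting the vertices $u$ and $v$.

Let $G$ have $n$ vertices and $t_{r-1}(n)+q$ edges. For $c$ small enough we have $n\geq4r^{6}$, so Lemma \ref{leheavy} gives a subgraph $G'$. Fix a heavy edge $xy$ of $G'$. Set $W_{1}=V(G')\setminus\{x,y\}$, and let each of $W_{2},\ldots,W_{r-1}$ be the set of common neighbors of $x$ and $y$ in $G'$.

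Let $\Omega$ be the set of $(r-1)$-cliques in $W_{1}\times\cdots\times W_{r-1}$. Since $xy$ is heavy, we can choose $x_{2},\ldots,x_{r-1}$ in turn, each in at least $r^{-3}n'$ ways. By Lemma \ref{leheavy}(i), we can then choose $x_{1}$ in at least $2r^{-3}n'-2\geq r^{-3}n'$ ways. Thus $|\Omega|\geq r^{-3r}n'^{\,r-1}$, and Lemma \ref{leblow} applies with $r-1$ in place of $r$ and with $\beta=r^{-3r}$.

Consequently, the first condition in (\ref{hyp}) holds for $H=K_{r-1}$ and $\theta=b^{d}$, where $b>0$ depends only on $r$. If $c$ is small enough in terms of $r$, the second condition holds as well, and $\theta n'/32\geq c^{d}n$. Theorem \ref{mainTh} then gives at least $(c^{d}n)^{f-2}$ embeddings of $F'$ that send each color class $i$ into $W_{i}$.

These embeddings avoid $x$ and $y$, and no neighbor of $u$ or $v$ in $F'$ has color $1$. So each of them extends to an embedding of $F$ by $u\mapsto x$ and $v\mapsto y$. Distinct heavy edges give distinct embeddings, and there are at least $q$ heavy edges, which proves the inequality. Since $T_{r-1}(n)$ contains no copy of $F$, the proof of Theorem \ref{thcrit} is complete.\hfill$\Box$

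\subsection{Proof of Theorem \ref{thhyp}}

We use the following result of Nikiforov \cite{Nik08a,Nik08b} for $\ell=2$ and of Mubayi \cite{Mub26} in general. It is not needed elsewhere in the paper.

\begin{fact}
\label{f1}For every $\ell$-graph $H$ of order $h$ and every $a>0$ there exist $b>0$ and $N_{0}$ such that every $\ell$-graph of order $N\geq N_{0}$ with at least $aN^{h}$ copies of $H$ contains $H[s]$ for some $s\geq b(\log N)^{1/(\ell-1)}$.
\end{fact}

Set $N=\lceil\exp(Cd^{\ell-1})\rceil$, where $C$ is large in terms of $H$ and $\gamma$. Choose a uniformly random map $[N]\rightarrow V(G)$. Let $G^{\ast}$ be the $\ell$-graph on $[N]$ whose edges are the $\ell$-sets mapped onto edges of $G$.

The number of embeddings of $H$ into $G^{\ast}$ is at most $N^{h}$, and its expectation is at least $\gamma N^{h}/2$. So with probability at least $\gamma/4$ it is at least $\gamma N^{h}/4$. In that case $G^{\ast}$ contains $H[2d]$, by Fact \ref{f1} with $a=\gamma/(4h!)$. On the other hand, the expected number of embeddings of $H[2d]$ into $G^{\ast}$ is at most $N^{2dh}Z_{2d}$. Hence
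\[
Z_{2d}\geq\frac{\gamma}{4}N^{-2dh}.
\]
Thus the first condition in (\ref{hyp}) holds with $\theta=c_{1}^{d^{\ell-1}}$, where $c_{1}>0$ depends only on $H$ and $\gamma$. Taking $c$ small enough and applying Theorem \ref{mainTh}, we complete the proof of Theorem \ref{thhyp}.\hfill$\Box$

\section{\label{upper}Upper bounds on $k_{F}(n,m)$}

Two standard random constructions show how far our results can be improved. Write $\kappa(F)$ for the least number of edges whose deletion makes $F$ colorable with $r-1$ colors, and set $Q=\binom{n}{2}-t_{r-1}(n)$.

\begin{proposition}
\label{proup}Let $F$ be a graph of order $f$.

(i) If $m=p\binom{n}{2}$, then $k_{F}(n,m)\leq n^{f}p^{e(F)}$.

(ii) If $m=t_{r-1}(n)+q$ with $1\leq q\leq Q$, then $k_{F}(n,m)\leq n^{f}(q/Q)^{\kappa(F)}$.
\end{proposition}

\begin{proof}
For (i), choose a set of $m$ edges uniformly at random. Any $j$ given pairs are all chosen with probability at most $p^{j}$. For (ii), add to $T_{r-1}(n)$ a uniformly random set of $q$ of its $Q$ missing pairs. Every injection of $V(F)$ sends at least $\kappa(F)$ edges to missing pairs, and these are all added with probability at most $(q/Q)^{\kappa(F)}$. Taking expectations completes the proof of Proposition \ref{proup}.
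\end{proof}

\subsection*{The dependence on $d$}

If $F$ is $d$-regular, then $e(F)=df/2$. So Theorem \ref{thES} and Proposition \ref{proup}(i) give (\ref{regular}).

Every graph $F$ of degeneracy $d$ has a subgraph of minimum degree $d$. Applying (i) to this subgraph, we see that $k_{F}(n,m)=0$ whenever $n<p^{-d/2}$. Thus the exponential dependence on $d$ in Theorem \ref{thES} is necessary for every $F$.

The factors $f$ and $2^{\Omega(d)}$ must also be multiplied in general. Indeed, for fixed $p$ and $d$ and large $n$, any $d$ vertices of a typical random graph of density $p$ have at most $2p^{d}n$ common neighbors. Such a graph contains no $K_{d,f-d}$ with $f>2p^{d}n+d$.

\subsection*{The dependence on $\varepsilon$}

Let $F=K_{r}[s]$, so that $f=rs$ and $d=(r-1)s$. Each edge of $F$ lies in $s^{r-2}$ of its $s^{r}$ cliques of order $r$; hence $\kappa(F)\geq s^{2}$. By Proposition \ref{proup}(ii),
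\[
k_{F}\left(n,t_{r-1}(n)+q\right)\leq\left(\left(\frac{q}{Q}\right)^{d/(r(r-1))}n\right)^{f}.
\]
For $q=\varepsilon n^{2}/2$ and large $n$, the ratio $q/Q$ is about $(r-1)\varepsilon$, and the left-hand side is zero once the right-hand side is less than $1$. So the exponent of $\varepsilon$ must be linear in $d$, both in the hypothesis and in the conclusion of Theorem \ref{thES}.

\subsection*{Hypergraphs}

Suppose that $H$ has an edge, let $s$ be large, and take a random $\ell$-graph of density $1/2$ and order $n=\lfloor2^{s^{\ell-1}/(2h)}\rfloor$. It contains $H[s]$ with probability at most $n^{hs}2^{-s^{\ell}}\leq2^{-s^{\ell}/2}$. With probability at least $\gamma=2^{-e(H)-2}$, it admits at least $\gamma n^{h}$ homomorphisms from $H$. Since $H[s]$ is $hs$-degenerate, the exponent $d^{\ell-1}$ in Theorem \ref{thhyp} cannot be lowered in general.\bigskip

For very irregular graphs $F$, the product $df$ may be much larger than $e(F)$, and our two bounds on $k_{F}(n,m)$ then differ. We do not know whether (\ref{regular}) holds for all $r$-colorable graphs $F$.

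\end{document}
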